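\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ER}{\mathscr{E}^{\mathbb{R}}_{X,z^*_0}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The Symbol Theorem]{A Short Proof of the Symbol Theorem\\ for Analytic Pseudodifferential Operators}
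\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence between analytic pseudodifferential operators, their kernel functions and their symbols is deduced from one Cousin problem and two inversions of a Laplace integral. The proof covers the theories with and without an apparent parameter at the same time.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to give a short proof of the theorem on which the symbol theory of the sheaf $\mathscr{E}^{\mathbb R}_X$ of pseudodifferential operators rests. In the form due to Aoki, Honda and Yamazaki \cite[Theorems 3.2 and 5.7]{AHY}, it concerns the mappings
\[
\ER\overset{\iota}{\longrightarrow}E
\underset{\varpi}{\overset{\sigma}{\rightleftarrows}}\fS/\fN .
\]
Here $E$ consists of the cohomology classes of kernel functions which contain a parameter $\eta$ and are annihilated, as classes, by $\partial_\eta$. Such a parameter is called apparent, and $\fS/\fN$ is the corresponding space of symbols modulo null-symbols. The theorem says that $\iota$ is bijective, and that the symbol mapping $\sigma$ and the kernel mapping $\varpi$ are well defined and mutually inverse.

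The sheaf $\mathscr{E}^{\mathbb R}_X$ originates in the work of Sato, Kawai and Kashiwara \cite{SKK}. Kataoka attached symbols to its sections by means of the Radon transform, and the symbol theorem without parameter is found in Aoki \cite{A} and in the book of Aoki, Kataoka and Yamazaki \cite{AKY}. Kamimoto and Kataoka \cite{KaKa} observed that the natural integral formula for composition leads out of the class of kernel functions used there. The apparent parameter was introduced in \cite{AHY} to repair this. More recently Komori \cite{Ko} constructed the symbol mapping as a morphism of sheaves, using \v{C}ech--Dolbeault cohomology and symbols of $C^\infty$ type, and compared it with Aoki's mapping.

The proof in \cite{AHY}, which is the closest to ours, has three parts. The bijectivity of $\iota$ is derived from a deformation argument in the derived category and a vanishing theorem. Next, $\sigma$ and $\varpi$ are shown to be well defined by separate estimates. Finally both composites are computed. The computation of $\varpi\sigma$ requires several further estimates of series, because $\varpi$ freezes the parameter and damps the Taylor coefficients of the symbol.

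Our main idea is to use the values of $\sigma(\psi)$ \emph{outside} the conic neighborhood on which it is regarded as a symbol. For any kernel function $\psi$, the function $\sigma(\psi)$ is entire in $\zeta$ and of exponential type $O(|\eta|)$. If it is also exponentially small in a cone, the two bounds merge into a single global one. Its Borel transform then converges across the singularity of $\psi$, so the class of $\psi$ is zero. This argument needs no assumption on $\partial_\eta\psi$. Consequently the relation $\sigma\varpi(P)\equiv P$ implies all the other properties of $\varpi$: it takes values in $E$, kills null-symbols, is independent of all choices, and satisfies $\varpi\sigma=\mathrm{id}$. Our second observation is that removing the parameter from a kernel function is an additive Cousin problem. This replaces the derived category argument. It also yields the theorem without parameter, with no use of the Radon transform or of the second kernel mapping of \cite[Theorem 5.8]{AHY}.

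The definitions are those of \cite{AHY}, where the damping factors $\varGamma_k$ are taken from Laurent \cite{L}. The two elementary lemmas of Section \ref{sec:symbols}, the comparison of a symbol with its damped series, and the use of a Cauchy integral in the first variable also have counterparts in \cite{AHY}; they are proved here in full. Continuing a Borel transform by means of the decay of an entire function is the classical method of P\'olya \cite{P}, and the equation $\partial_\eta u=g$ that we meet is an easy case of the problem solved by Suzuki \cite{Su}. Beyond elementary function theory, the proof uses only the basic cohomology theory of Stein open sets and the Laplace inversion formula in one variable.

The note is arranged as follows. Section \ref{sec:kernels} describes kernel functions and removes the apparent parameter. Section \ref{sec:symbols} introduces symbols and the mapping $\sigma$. Section \ref{sec:inversion} contains the two inversions and ends with the main result, Theorem \ref{thm:main}. Appendix \ref{ap:product}, which that result does not need, shows that $\sigma$ carries the cohomological product to the Leibniz product. Formal symbols are not discussed.

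\section{Kernel Functions and Removal of the Parameter}\label{sec:kernels}

As in \cite{AHY}, we choose coordinates so that $X=\CC^n$ and the given point of $T^*X$, off the zero section, is $z^*_0=(0;1,0,\dots,0)$. A point of $X\times X$ is written $(z,z+w)$, and the factor $dw$ of a kernel is omitted. Thus our $\psi(z,w,\eta)$ is the $\psi(z,z+w,\eta)\,dw$ of \cite{AHY}. We write $w=(w_1,w')$ and $\zeta=(\zeta_1,\zeta')$, and $\|\cdot\|$ is the maximum norm. Conditions on $w_j$ are imposed for all $j=2,\dots,n$.

Let $\bk=(r,r',\varrho,\theta)$ satisfy $0<\theta<\pi/2$, $0<\varrho<1$ and $0<r<\varrho r'$. To \emph{shrink} $\bk$ is to decrease its entries. Put $S:=\{\eta\in\CC;\,0<|\eta|<r,\ \lvert\arg\eta\rvert<\theta/4\}$ and
\begin{align*}
U&:=\{(z,w);\,\|z\|<r',\ |w_1|<\varrho r,\ \|w'\|<r'\},\\
\widehat U&:=\{(z,w,\eta)\in U\times S;\,|w_1|<\varrho|\eta|\},\\
G&:=\{\lvert\arg(-w_1)\rvert\le\pi/2-\theta,\ \varrho^2\|w'\|\le|w_1|\},\\
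\widehat G&:=\{\lvert\arg(-w_1)\rvert\le\pi/2-\theta,\ \varrho\|w'\|\le|\eta|\}.
\end{align*}
Closed sectors contain their vertex and open sectors do not. By definition,
\[
\ER=\varinjlim_{\bk}H^n_{G\cap U}(U;\OO),\qquad
\widehat E=\varinjlim_{\bk}H^n_{\widehat G\cap\widehat U}(\widehat U;\OO),\qquad
E=\operatorname{Ker}(\partial_\eta\colon\widehat E\to\widehat E),
\]
and $\iota\colon\ER\to E$ is the pull-back by $(z,w,\eta)\mapsto(z,w)$. To represent these groups by functions, set
\begin{align*}
W&:=\{(z,w);\,\|z\|<r',\ |w_1|<\varrho r,\ |w_1|<\varrho^2|w_j|\},\\
\widehat W&:=\{(z,w,\eta);\,\|z\|<r',\ \eta\in S,\ |w_1|<\varrho|\eta|,\ |\eta|<\varrho|w_j|\},
\end{align*}
and let $V\subset W$ and $\widehat V\subset\widehat W$ be the parts where $\lvert\arg w_1\rvert<\pi/2+\theta$. The \emph{polar part} of a Laurent series in $w'$ is the sum of the terms in which all of $w_2,\dots,w_n$ have negative exponents.

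\begin{defn}
A \emph{kernel function} is a holomorphic function on $\widehat V$, for some $\bk$, which equals its polar part. It is \emph{regular} if it extends holomorphically to $\widehat W$ after $\bk$ is shrunk. Kernel functions \emph{without parameter} and their regularity are defined likewise with $V$ and $W$.
\end{defn}

Then $\widehat E$ is the space of kernel functions modulo regular ones. Indeed, $\widehat U$ is Stein, and $\widehat U\smallsetminus\widehat G$ is the union of its Stein open subsets $U_1=\{\lvert\arg w_1\rvert<\pi/2+\theta\}$ and $U_j=\{|\eta|<\varrho|w_j|\}$. By Leray's theorem,
\[
H^n_{\widehat G\cap\widehat U}(\widehat U;\OO)
=\OO(U_1\cap\dots\cap U_n)\Big/\sum_{k=1}^n\OO\Bigl(\,\bigcap_{l\ne k}U_l\Bigr).
\]
A function differs from its polar part by a sum of elements of the summands with $k\ge2$, and these summands have polar part zero. Moreover, a polar part converges without the upper bound on $\|w'\|$. So taking polar parts maps the numerator into $\OO(\widehat V)$ and the summand with $k=1$ into $\OO(\widehat W)$, which proves the assertion. In the same way, $\ER$ is the space of kernel functions without parameter modulo regular ones, and $\iota$ regards such a function as constant in $\eta$.

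\begin{prop}\label{prop:cousin}
The mapping $\iota\colon\ER\to E$ is bijective.
\end{prop}

\begin{proof}
The projection $\widehat W\to W$ is onto, and $\widehat V$ is the inverse image of $V$. The fiber over $x=(z,w)$ is the annular sector $\{\eta\in S;\,|w_1|/\varrho<|\eta|,\ |\eta|<\varrho|w_j|\}$, which is connected and simply connected. Hence a holomorphic function on $\widehat W$ (resp.\ $\widehat V$) annihilated by $\partial_\eta$ comes from $W$ (resp.\ $V$). If a kernel function without parameter extends to $\widehat W$, the extension is annihilated by $\partial_\eta$ by the identity theorem. Therefore $\iota$ is injective.

Let $[\psi]\in E$, and shrink $\bk$ so that $\partial_\eta\psi$ extends to $g\in\OO(\widehat W)$. The open set $W$ is Stein, being an analytic polyhedron in $\CC^{n+1}\times(\CC\smallsetminus\{0\})^{n-1}$. It is covered by the sets $W_s:=\{x;\,(x,s)\in\widehat W\}$, $s\in S$. Integration in the fibers defines a cocycle
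\[
g_{st}(x):=\int_s^t g(x,\eta)\,d\eta\in\OO(W_s\cap W_t).
\]
The additive Cousin problem is solvable on a Stein manifold \cite[Theorem 5.5.1]{H}, so $g_{st}=g_t-g_s$ with $g_s\in\OO(W_s)$. Then $u(x,\eta):=g_s(x)+\int_s^\eta g(x,\eta')\,d\eta'$ is independent of $s$, is holomorphic on $\widehat W$, and satisfies $\partial_\eta u=g$. Thus $\psi-u$ comes from $V$, and its polar part represents a preimage of $[\psi]$.
\end{proof}

\section{The Symbol Mapping}\label{sec:symbols}

For $0<\ve\le1/2$, put
\[
\varOmega_\ve:=\{(z,\zeta);\,\|z\|<\ve,\ |\zeta_1|>1/\ve,\ \lvert\arg\zeta_1\rvert<\ve,\ \|\zeta'\|<\ve|\zeta_1|\}.
\]
On this set $\|\zeta\|=|\zeta_1|$. We consider holomorphic functions on $\varOmega_\ve\times S$ as germs, so that $\ve$ and $S$ may be shrunk. The notation $f\lesssim g$ means that for each compact $Z\subset S$ there is a constant $C_Z$ with $f\le C_Z\,g$ whenever $\eta\in Z$.

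\begin{defn}[see \cite{AHY}]
A function $P(z,\zeta,\eta)$ is a \emph{null-symbol} if $|P|\lesssim e^{-\delta|\eta|\|\zeta\|}$ for some $\delta>0$. It is a \emph{symbol} if $\partial_\eta P$ is a null-symbol and $|P|\lesssim e^{A|\eta|\|\zeta\|}$ for some $A>0$. The spaces of null-symbols and of symbols are denoted by $\fN$ and $\fS$, and their subspaces of functions independent of $\eta$ by $\mathscr N$ and $\mathscr S$. We write $P\equiv Q$ if $P-Q\in\fN$.
\end{defn}

\begin{lem}\label{lem:freeze}
$(1)$ $\partial_\eta\fN\subset\fN$. In particular $\fN\subset\fS$.

$(2)$ Let $P$ be a symbol on $\varOmega_\ve\times S$, let $\eta_0\in S$, and put $P^0(z,\zeta):=P(z,\zeta,\eta_0)$. Then $P\equiv P^0$, and for every $h>0$ there is $C_h$ with $|P^0|\le C_he^{h\|\zeta\|}$ on $\varOmega_\ve$.
\end{lem}

\begin{proof}
(1) Apply Cauchy's inequality on a small disk about $\eta$ whose points have modulus at least $|\eta|/2$.

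(2) The points $\eta'$ of the segment $[\eta_0,\eta]\subset S$ satisfy $|\eta'|\ge\Re\eta'\ge|\eta_0||\eta|/(2r)$. Integrating $\partial_\eta P$ along this segment gives $P\equiv P^0$. In particular $P-P^0$ is bounded for each fixed $\eta$, and it remains to choose $\eta$ with $A|\eta|\le h$.
\end{proof}

Hence $\mathscr S$ and $\mathscr N$ are the classical spaces of infra-exponential and of exponentially decreasing symbols, and $\mathscr S/\mathscr N=\fS/\fN$.

Put $\beta_\pm:=\frac{\varrho}{2}e^{\pm i(\pi+\theta)/2}$. Let $\gamma$ be the counterclockwise arc of $|w_1|=\varrho|\eta|/2$ from $\beta_-\eta$ to $\beta_+\eta$, and let $T$ be the torus $\{|w_j|=2|\eta|/\varrho\}$.

\begin{defn}
For a kernel function $\psi$, we set
\[
\sigma(\psi)(z,\zeta,\eta):=\int_{\gamma\times T}\psi(z,w,\eta)\,e^{\langle w,\zeta\rangle}dw .
\]
\end{defn}

By Cauchy's theorem, the radius of $T$ may be any number greater than $|\eta|/\varrho$. Also, $\gamma$ may be replaced by a path $\gamma'$ which runs radially from $\beta_-\eta$ to an arbitrarily small circle about $0$, follows it counterclockwise, and returns radially to $\beta_+\eta$. Laurent terms outside the polar part integrate to zero, so this is the mapping of \cite[Definition 5.1]{AHY}. The function $\sigma(\psi)$ is entire in $\zeta$, and with $A:=2n/\varrho$ we have
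\begin{equation}\label{eq:type}
|\sigma(\psi)|\lesssim e^{A|\eta|\|\zeta\|}\qquad(\|z\|\le r'/2,\ \zeta\in\CC^n).
\end{equation}

All errors caused by changes of path are controlled by one estimate. For $M>0$, consider the convex set $N_M:=\{w;\,\|w\|+|\eta|\le-M\Re w_1\}$. On $\varOmega_\ve$, each entry of $\zeta-(|\zeta_1|,0,\dots,0)$ has modulus at most $\ve|\zeta_1|$. So if $2nM\ve\le1$ and $w\in N_M$, then
\begin{equation}\label{eq:decay}
\Re\langle w,\zeta\rangle\le(\Re w_1+n\ve\|w\|)\,|\zeta_1|
\le\tfrac12|\zeta_1|\Re w_1\le-\frac{\|w\|+|\eta|}{2M}\,|\zeta_1| .
\end{equation}
Let $\ell_\pm:=\{t\beta_\pm\eta;\,t\ge1\}$. On these rays $\pi/2+\theta/4<\pm\arg w_1<\pi/2+3\theta/4$ and $|w_1|\ge\varrho|\eta|/2$. Hence $\ell_\pm\times T\subset N_M$ for some $M$ independent of $\eta$. The same holds for any torus whose radius is a fixed multiple of $|\eta|$.

\begin{lem}\label{lem:sigma}
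Modulo $\fN$, the function $\sigma(\psi)$ is unchanged when $\bk$ is shrunk, and it vanishes when $\psi$ is regular. Moreover $\partial_\eta\sigma(\psi)\equiv\sigma(\partial_\eta\psi)$.
\end{lem}

\begin{proof}
When $\bk$ is shrunk, use the larger torus in both integrals. They then differ by integrals in which $w_1$ runs over the two segments joining the old and the new end points of $\gamma$. If $\psi$ extends to $\widehat W$, replace $\gamma$ by its chord. When differentiating in $\eta$, keep $T$ locally fixed; then $\partial_\eta\sigma(\psi)-\sigma(\partial_\eta\psi)$ is the sum of the two integrals of $\pm\beta_\pm\psi\,e^{\langle w,\zeta\rangle}dw'$ over $\{\beta_\pm\eta\}\times T$. In all three cases the chains lie in some $N_M$, by convexity, and \eqref{eq:decay} applies.
\end{proof}

\section{Inversion of the Symbol Mapping}\label{sec:inversion}

The following proposition is the heart of the proof. Note that $\partial_\eta\psi$ is not assumed to be regular.

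\begin{prop}\label{prop:inj}
A kernel function $\psi$ with $\sigma(\psi)\equiv0$ is regular.
\end{prop}

\begin{proof}
Put $Q:=\sigma(\psi)$, and suppress $z$ and $\eta$ in the notation. For $\eta$ in a smaller sector we have $|Q|\lesssim e^{-\delta|\eta|\|\zeta\|}$ on some $\varOmega_\ve$ with $\ve\le r'/2$. With $B:=(A+\delta)/\ve$, we claim that
\begin{equation}\label{eq:global}
|Q(t,\zeta')|\lesssim e^{-\delta|\eta|t+B|\eta|\|\zeta'\|}\qquad(\|z\|<\ve,\ t\ge0,\ \zeta'\in\CC^{n-1}).
\end{equation}
If $\|\zeta'\|<\ve t$ and $t>1/\ve$, this follows from the hypothesis. If $\|\zeta'\|\ge\ve t$, it follows from \eqref{eq:type}, since then $A\|(t,\zeta')\|+\delta t\le B\|\zeta'\|$. The remaining points $(t,\zeta')$ form a bounded set, so the claim holds.

By \eqref{eq:global}, the Borel transform
\[
H(w):=\frac{1}{(2\pi i)^n\,w_2\cdots w_n}\int_{[0,\infty)^n}
Q\Bigl(t_1,\frac{t_2}{w_2},\dots,\frac{t_n}{w_n}\Bigr)e^{-w_1t_1-t_2-\dots-t_n}\,dt
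\]
is holomorphic in $(z,w,\eta)$ for $\Re w_1>-\delta|\eta|$ and $|w_j|>B|\eta|$. Suppose further that $\Re w_1>0$ and $|w_1|<\varrho|\eta|/2$. Write $Q$ as an integral over $v\in\gamma'\times T$, where the small circle has radius less than $\Re w_1$. On this chain $\Re v_1<\Re w_1$ and $|v_j|<|w_j|$, so we may integrate in $t$ first:
\begin{equation}\label{eq:cauchy}
\begin{aligned}
H(w)&=\frac1{(2\pi i)^n}\int_{\gamma'\times T}\frac{\psi(v)\,dv}{(w_1-v_1)\cdots(w_n-v_n)}\\
&=\frac1{2\pi i}\int_{\gamma'}\frac{\psi(v_1,w')}{w_1-v_1}\,dv_1
=\psi(w)+\frac1{2\pi i}\int_{\gamma}\frac{\psi(v_1,w')}{w_1-v_1}\,dv_1 .
\end{aligned}
\end{equation}
The second equality holds because $\psi$ equals its polar part. The third holds because $\gamma-\gamma'$ winds once around $w_1$. The last integral is holomorphic for $|w_1|<\varrho|\eta|/2$ and $|w_j|>|\eta|/\varrho$. Thus \eqref{eq:cauchy} continues $\psi$ to the set where $|w_1|<\min\{\delta,\varrho/2\}|\eta|$ and $|w_j|>B|\eta|$. This set contains $\widehat W$ once $\bk$ is shrunk.
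\end{proof}

Next let $P$ be a symbol on $\varOmega_\ve\times S$. Choose $\eta_0\in S$ and $d>1/\ve$, and expand
\[
P^0(z,\zeta)=\sum_{\alpha\in\mathbb N_0^{n-1}}P_\alpha(z,\zeta_1)\,(\zeta'/\zeta_1)^\alpha .
\]
By Lemma \ref{lem:freeze} and Cauchy's inequality, for every $h>0$ we have
\begin{equation}\label{eq:coef}
|P_\alpha(z,\tau)|\le C_h\,\ve^{-|\alpha|}e^{h|\tau|}\qquad(\|z\|<\ve,\ |\tau|>1/\ve,\ \lvert\arg\tau\rvert<\ve).
\end{equation}

\begin{defn}[see {\cite[Definition 5.3]{AHY}}]
Put $\varGamma_0:=1$ and $\varGamma_k(\tau,\eta):=\frac1{(k-1)!}\int_0^\eta e^{-s\tau}s^{k-1}ds$ for $k\ge1$. We set
\begin{align*}
F(z,\tau,w',\eta)&:=\sum_\alpha\frac{\alpha!\,P_\alpha(z,\tau)\,\varGamma_{|\alpha|}(\tau,\eta)}{(2\pi i)^{n-1}\,(w')^{\alpha}\,w_2\cdots w_n},\\
\varpi(P)(z,w,\eta)&:=\frac1{2\pi i}\int_d^\infty F(z,\tau,w',\eta)\,e^{-w_1\tau}d\tau .
\end{align*}
\end{defn}

\begin{prop}\label{prop:surj}
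For any choice of $\eta_0$ and $d$, the function $\varpi(P)$ continues analytically to a kernel function, and $\sigma(\varpi(P))\equiv P$.
\end{prop}

\begin{proof}
Take $\bk=(r,r',\varrho,\theta):=(\ve^2/2,\ve,\ve,\ve/3)$. For $\eta$ in the corresponding sector and $\lvert\arg\tau\rvert<\ve$, we have $\Re(\eta\tau)\ge\frac34|\eta\tau|$. In particular $|\varGamma_k(\tau,\eta)|\le|\eta|^k/k!$.

\smallskip\noindent\textbf{Step 1.}
By \eqref{eq:coef} and $\alpha!\le|\alpha|!$, the series $F$ converges for $|\eta|<\varrho|w_j|$. It is $O(e^{h|\tau|})$ for every $h>0$, uniformly in $z$ and locally uniformly in $(w',\eta)$. We may therefore turn the ray of integration about $d$ through any angle $\phi$ with $|\phi|\le2\theta$. This continues $\varpi(P)$ to the whole sector $\lvert\arg w_1\rvert<\pi/2+2\theta$, so $\varpi(P)$ is a kernel function. Choosing $\phi$ with $\lvert\phi+\arg w_1\rvert\le\pi/2-\theta$, and $h\le\frac14\varrho|\eta|\sin\theta$, we also obtain
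\begin{equation}\label{eq:far}
|\varpi(P)|\lesssim\frac{|e^{-dw_1}|}{|w_1|}\qquad
(\lvert\arg w_1\rvert\le\pi/2+\theta,\ |w_1|\ge\varrho|\eta|/2,\ w'\in T).
\end{equation}

\smallskip\noindent\textbf{Step 2.}
The function $e^{-\tau}F$ is smooth and integrable on $[d,\infty)$. So for real $\zeta_1>d$ and $w'\in T$, the Laplace inversion formula gives
\[
F(z,\zeta_1,w',\eta)=\lim_{L\to\infty}\int_{1-iL}^{1+iL}\varpi(P)\,e^{w_1\zeta_1}dw_1
=\int_{-\ell_-+\gamma+\ell_+}\varpi(P)\,e^{w_1\zeta_1}dw_1 .
\]
Here the rays are oriented outwards, and the path may be bent because the connecting segments on $\Im w_1=\pm L$ contribute $O(1/L)$ by \eqref{eq:far}. By analytic continuation, the first and last members agree for $\lvert\arg(\zeta_1-d)\rvert<\theta/4$. Multiplying them by $e^{\langle w',\zeta'\rangle}$ and integrating over $T$, we get
\[
P^{\mathcal B}:=\sum_\alpha P_\alpha(z,\zeta_1)\,\varGamma_{|\alpha|}(\zeta_1,\eta)\,(\zeta')^\alpha
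=\sigma(\varpi(P))+\int_{(\ell_+-\ell_-)\times T}\varpi(P)\,e^{\langle w,\zeta\rangle}dw .
\]
Take $\ve'$ so small that this identity, \eqref{eq:decay} and $|\zeta_1|\ge4d$ all hold on $\varOmega_{\ve'}$. By \eqref{eq:far}, the modulus of the last integrand is then $\lesssim e^{-(|w_1|+|\eta|)|\zeta_1|/(4M)}$. Hence $\sigma(\varpi(P))\equiv P^{\mathcal B}$.

\smallskip\noindent\textbf{Step 3.}
Integration by parts gives $1-\tau^k\varGamma_k(\tau,\eta)=e^{-\eta\tau}\sum_{0\le l<k}(\eta\tau)^l/l!$. If $\sum_j|\zeta_j|\le\ve|\zeta_1|/2$, then by \eqref{eq:coef} the terms of $P^0$ with $|\alpha|=k$ have a sum of modulus at most $2^{-k}C_he^{h|\zeta_1|}$. Therefore
\[
|P^0-P^{\mathcal B}|\le C_h\,e^{h|\zeta_1|-\frac34|\eta\zeta_1|}\sum_{l\ge0}\frac{|\eta\zeta_1|^l}{l!}\sum_{k>l}2^{-k}
=C_h\,e^{h|\zeta_1|-\frac14|\eta\zeta_1|}.
\]
For $\eta$ in a compact set $Z$, take $h=\frac18\min_Z|\eta|$. We conclude that $P^{\mathcal B}\equiv P^0\equiv P$.
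\end{proof}

The main theorem now follows without any further estimate.

\begin{thm}\label{thm:main}
The mappings $\sigma$ and $\varpi$ induce mutually inverse linear isomorphisms between $E$ and $\fS/\fN$, independent of the choices of $\bk$, $\eta_0$ and $d$. Thus
\[
\ER\overset{\sim}{\longrightarrow}E\overset{\sim}{\longrightarrow}\fS/\fN=\mathscr S/\mathscr N .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:sigma}, $\sigma$ induces a linear mapping from $\widehat E$ to the space of germs modulo $\fN$, and this mapping commutes with $\partial_\eta$. By Proposition \ref{prop:inj} it is injective on the whole of $\widehat E$. In view of \eqref{eq:type}, every kernel function $\psi$ therefore satisfies
\[
[\psi]\in E\iff\partial_\eta\sigma(\psi)\equiv0\iff\sigma(\psi)\in\fS .
\]
So $\sigma$ maps $E$ injectively into $\fS/\fN$. Let $P\in\fS$. By Proposition \ref{prop:surj} and the equivalence above, $[\varpi(P)]$ belongs to $E$ and is a preimage of the class of $P$. Since the preimage is unique, it depends only on that class. Hence $\varpi$ is well defined and is the inverse of $\sigma$. Proposition \ref{prop:cousin} supplies the first isomorphism.
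\end{proof}

\appendix
\section{The Symbol of a Product}\label{ap:product}

The Cauchy integral in \eqref{eq:cauchy} also gives a short route to the Leibniz rule for the cohomological product; compare \cite[Corollary 3.10 and Theorem 6.21]{AHY}. It replaces a germ by a non-local operator, which can be applied to exponential functions. For earlier uses of non-local operators in this subject, see \cite{KS1}, \cite{KK} and \cite{I}.

Let $K\subset\{w\in\CC^n;\,\Re w_1\le0\}$ be compact, and let $R>0$ and $0<c\le\infty$. Denote by $H(K,R,c)$ the $n$-th cohomology group of $\OO$ on $\{\|z\|<R,\ \Re w_1>-c\}$ with support in $\{w\in K\}$. There are transition mappings when $K$ increases and $R$ and $c$ decrease. We write $\xi\sim\xi'$ if two classes have a common image under these mappings. For small $c$, restriction and excision turn a germ $a\in\ER$ into a class in $H(G_c,r',c)$, where $G_c:=\{w\in G;\,\Re w_1\ge-c\}$. This class is unique up to $\sim$ and is again denoted by $a$.

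If $K\subset\{\|w\|\le R\}$, the cup product and integration along the fibers define
\begin{equation}\label{eq:product}
H(K,2R,c)^{\otimes2}\to H(K+K,R,c),\qquad
\xi\xi':=\int\xi(z,v)\,\xi'(z+v,w-v)\,dv .
\end{equation}
The support is proper for this integration, since $v\in K$, $w-v\in K$ and $\Re w_1>-c$ imply $\Re v_1>-c$ and $\Re(w_1-v_1)>-c$. For $K=G_c$, this is the definition of the product of $\ER$. For $c=\infty$, the same operations define an action $\xi f:=\int\xi(z,w)f(z+w)\,dw$ on holomorphic functions. Signs are normalized so that the Cauchy kernel is the unit. We use the following standard properties of the integration morphism (see \cite[Chapter XI]{KS2} and \cite[\S3.1]{KK}).
\begin{enumerate}[(i)]
\item The product and the action commute with the transition mappings.
\item If $c=\infty$ and $f$ is entire, then $(\xi\xi')f=\xi(\xi'f)$. This is the projection formula combined with the transitivity of integration.
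\item Let $K$ be a \emph{box}, that is, a product of compact convex sets $K_1,\dots,K_n\subset\CC$. Then $\xi\in H(K,R,\infty)$ has a \v{C}ech representative $\chi(z,w)$ holomorphic for $w\in\prod_k(\CC\smallsetminus K_k)$, and $\xi f=\oint\chi(z,w)f(z+w)\,dw$ over a product of loops around the $K_k$.
\end{enumerate}

\begin{thm}
Let $a,b\in\ER$ be represented by kernel functions $\psi,\varphi\in\OO(V)$ without parameter. Put $R:=r'/2$, fix a real $\eta\in S$ with $2\eta/\varrho<R$, and let $P(z,\zeta)$ and $Q(z,\zeta)$ be the values of $\sigma(\psi)$ and $\sigma(\varphi)$ at this $\eta$. Then the series
\[
\sum_{\alpha\in\mathbb N_0^n}\frac1{\alpha!}\,\partial_\zeta^\alpha P(z,\zeta)\,\partial_z^\alpha Q(z,\zeta)
\]
converges for $\|z\|<R$ and represents the symbol of $ab$ in $\mathscr S/\mathscr N$.
\end{thm}

\begin{proof}
For a class $\xi$ with $c=\infty$, put $s(\xi):=e^{-\langle z,\zeta\rangle}\,\xi e^{\langle z,\zeta\rangle}$.

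\smallskip\noindent\textbf{Step 1.}
If $\xi\sim0$, then $s(\xi)\in\mathscr N$. Indeed, we may assume that $K$ is a box and that $\xi$ restricts to zero in some $H(K,R,c)$ with $c<\infty$. By the long exact sequence of local cohomology, $\xi$ comes from a class supported in the box $K\cap\{\Re w_1\le-c\}$. By (iii), $s(\xi)$ is then the integral of $\chi e^{\langle w,\zeta\rangle}$ over a compact cycle in $\{\Re w_1<0\}$, and \eqref{eq:decay} applies.

\smallskip\noindent\textbf{Step 2.}
Let $K_1:=\{|w_1|\le\varrho\eta/2,\ \lvert\arg(-w_1)\rvert\le(\pi-\theta)/2\}$ and $K:=K_1\times\{\|w'\|\le\eta/\varrho\}$. For large $|w_1|$, set
\[
\widetilde\psi(z,w):=\frac1{2\pi i}\int_{\gamma'}\frac{\psi(z,v_1,w')}{w_1-v_1}\,dv_1 .
\]
Shrinking the small circle of $\gamma'$ continues $\widetilde\psi$ to the set where $w_1\notin K_1$ and $|w_j|>\eta/\varrho$. So $\widetilde\psi$ defines a class $\widetilde a\in H(K,2R,\infty)$. By (iii) and Cauchy's formula,
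\begin{equation}\label{eq:action}
\widetilde af(z)=\int_{\gamma\times T}\psi(z,w)f(z+w)\,dw,\qquad\text{and hence}\qquad s(\widetilde a)=P .
\end{equation}
For small $c$ we have $G_c\subset K$, and by excision $H(K,2R,c)$ may be computed in the part where $|w_1|<\varrho\eta/2$ and $\|w'\|<r'$. There $\widetilde\psi-\psi$ is holomorphic across $K_1$, by the last equality of \eqref{eq:cauchy}, so it is a coboundary. Thus $\widetilde a\sim a$. This construction applies to any germ. Together with Step 1, it shows that the symbol of a germ is represented by $s(\xi)$ for \emph{every} class $\xi$ with $c=\infty$ equivalent to that germ.

\smallskip\noindent\textbf{Step 3.}
Construct $\widetilde b\sim b$ in the same way. By \eqref{eq:product} and (i), we have $\widetilde a\,\widetilde b\sim ab$. By Step 2, (ii) and \eqref{eq:action}, the symbol of $ab$ is therefore represented by
\[
s(\widetilde a\,\widetilde b)=e^{-\langle z,\zeta\rangle}\,\widetilde a\bigl(e^{\langle z,\zeta\rangle}Q\bigr)
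=\int_{\gamma\times T}\psi(z,w)\,e^{\langle w,\zeta\rangle}Q(z+w,\zeta)\,dw .
\]
For $\|z\|<R$, the Taylor series of $Q(z+w,\zeta)$ in $w$ converges uniformly on $\gamma\times T$. Integrating it term by term gives the stated series.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} T.~Aoki, \emph{Symbols and formal symbols of pseudodifferential operators}, Adv. Stud. Pure Math. \textbf{4} (1984), 181--208.

\bibitem{AHY} T.~Aoki, N.~Honda and S.~Yamazaki, \emph{Foundation of symbol theory for analytic pseudodifferential operators.~I}, arXiv:1308.4325 (2013); J. Math. Soc. Japan \textbf{69} (2017). Statement numbers refer to the arXiv text.

\bibitem{AKY} T.~Aoki, K.~Kataoka and S.~Yamazaki, \emph{Hyperfunctions, FBI Transformations and Pseudodifferential Operators of Infinite Order} (in Japanese), Kyoritsu Shuppan, 2004.

\bibitem{H} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

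\bibitem{I} R.~Ishimura, \emph{Non-local pseudo-differential operators}, J. Math. Pures Appl. \textbf{81} (2002), 1241--1276.

\bibitem{KaKa} S.~Kamimoto and K.~Kataoka, \emph{On the composition of kernel functions of pseudo-differential operators $\mathscr E^{\mathbb R}$ and the compatibility with Leibniz rule}, RIMS K\^oky\^uroku Bessatsu \textbf{B37} (2013), 81--98.

\bibitem{KK} M.~Kashiwara and T.~Kawai, \emph{On holonomic systems of microdifferential equations.~III}, Publ. Res. Inst. Math. Sci. \textbf{17} (1981), 813--979.

\bibitem{KS1} M.~Kashiwara and P.~Schapira, \emph{Micro-hyperbolic systems}, Acta Math. \textbf{142} (1979), 1--55.

\bibitem{KS2} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem{Ko} D.~Komori, \emph{The equivalence of pseudodifferential operators and their symbols via \v{C}ech--Dolbeault cohomology}, Publ. Res. Inst. Math. Sci. \textbf{61} (2025), 335--390.

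\bibitem{L} Y.~Laurent, \emph{Th\'eorie de la deuxi\`eme microlocalisation dans le domaine complexe}, Progr. Math. \textbf{53}, Birkh\"auser, 1985.

\bibitem{P} G.~P\'olya, \emph{Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen}, Math. Z. \textbf{29} (1929), 549--640.

\bibitem{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem{Su} H.~Suzuki, \emph{On the global existence of holomorphic solutions of the equation $\partial u/\partial x_1=f$}, Sci. Rep. Tokyo Kyoiku Daigaku Sect.~A \textbf{11} (1972), 253--258.
\end{thebibliography}
\end{document}
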